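% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}\magnification=1200
\NoBlackBoxes
\def\Id{\operatorname{Id}}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\la{\langle}
\def\ra{\rangle}

\topmatter
\title
A short proof of geodesic rigidity for two-step Nilmanifolds
\endtitle
\rightheadtext{Geodesic rigidity for two-step nilmanifolds}
\abstract
Gordon and Mao proved that a generic compact 2-step Riemannian nilmanifold is
determined, among nilmanifolds, by the $C^2$ conjugacy class of its geodesic
flow. We give a short proof based on a differential inequality for the
displacement between a geodesic and its image under the conjugacy. The proof
uses neither genericity nor differentiability. It therefore shows that every
compact 2-step nilmanifold is $C^0$-geodesically rigid among compact
nilmanifolds.
\endabstract
\endtopmatter

\document

\heading Introduction \endheading

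A $C^k$-{\it geodesic conjugacy} between Riemannian manifolds $M$ and $M^*$ is
a $C^k$ diffeomorphism $F: S(M)\rightarrow S(M^*)$ of their unit tangent
bundles such that $F\circ G^t = G^t\circ F$ for all $t$, where $G^t$ denotes
either geodesic flow. When $k=0$, the map $F$ is only required to be a
homeomorphism. One calls $M$ $C^k$-{\it geodesically rigid} within a class of
manifolds if, for $M^*$ in that class, such a map can exist only when $M^*$ is
isometric to $M$. Rigidity holds, for example, among closed negatively curved
surfaces (\cite{C}, \cite{O}).

We are concerned with compact {\it Riemannian nilmanifolds}
$(\Gamma\backslash N,g)$. Here $N$ is a simply-connected nilpotent Lie group,
$\Gamma$ is a uniform discrete subgroup, and $g$ is a left-invariant metric.
The nilmanifold is {\it \rom{2}-step} if $[N,N]$ is nontrivial and central.
The following question goes back to P. Eberlein \cite{E}.

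\proclaim{Question}
Must two compact \rom{2}-step nilmanifolds with conjugate geodesic flows be
isometric?
\endproclaim

By studying the marked length spectrum, Eberlein showed that two such
manifolds differ at most by a $\Gamma$-almost inner automorphism of $N$, that
is, by one which sends each element of $\Gamma$ to a conjugate of itself in
$N$. Automorphisms of this kind need not be inner, and they give rise to the
isospectral deformations of C. Gordon and E. Wilson \cite{GW}.

The main theorem of Gordon and Y. Mao (\cite{GM}, Theorems 1 and 3.3) asserts
$C^2$-geodesic rigidity within the class of compact nilmanifolds under a
genericity condition, called irrationality, on the eigenvalues of the
operators $J(z)$ of 1.1 below. They also obtained $C^2$ rigidity for
nilmanifolds which are strongly in resonance, and $C^0$ rigidity for those of
Heisenberg type and for a class containing isospectral deformations. Later
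Gordon, Mao and D. Schueth \cite{GMS} treated all 2-step nilmanifolds,
assuming that the conjugacy is symplectic. H.-R. Fana\"{\i} (\cite{F2}; see
also \cite{F1}) proved $C^0$ rigidity for nilmanifolds which are strongly in
resonance and satisfy a uniformity condition.

Our purpose is to give a short proof of the theorem of Gordon and Mao. The
argument needs none of the extra hypotheses above, and yields the following
statement, which to our knowledge is new in this generality.

\proclaim{Theorem 1}
Every compact \rom{2}-step Riemannian nilmanifold is $C^0$-geodesically rigid
within the class of all compact Riemannian nilmanifolds.
\endproclaim

A $C^2$ conjugacy is in particular a $C^0$ conjugacy, so Theorem 1 contains
all four rigidity theorems in the introduction of \cite{GM}. It also shows
that non-isometric members of an isospectral deformation of 2-step
nilmanifolds never have $C^0$-conjugate geodesic flows.

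\smallskip

The conjugacy induces an isomorphism $\Phi$ of the covering groups, and it
sends each geodesic $\sigma$ to a geodesic $\Phi(\sigma)\exp(w)$ with $w$
bounded. We differentiate the inner product of $w$ with the velocity of
$\sigma$. The velocity of the image geodesic is unknown, but completing a
square removes it from the result. For this reason we never have to find out
how $F$ acts on velocities, a problem which takes up much of \cite{GM}
(Proposition 2.6, Lemmas 3.5 and 3.6) and accounts for the $C^2$ hypothesis
there. Closed geodesics, explicit formulas for geodesics, almost inner
automorphisms and the eigenvalues of $J(z)$ play no role either. Apart from
basic topology and Lie theory, the only result we quote is Malcev's theorem on
extending isomorphisms of lattices.

Several ideas are borrowed. The plan of first reducing to an automorphism
$\Id+\phi$ and then proving that $\phi$ is an inner derivation is that of
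\cite{E} and \cite{GM}. The reduction (2.3 and 2.4 below) is part of
Eberlein's theorem, although we prove it directly. The use of a displacement
function, the averaging of it, and the limit in which a geodesic with central
velocity of order $\epsilon$ is followed for a time of order $1/\epsilon$ are
adapted from \cite{GM}, where the average is taken over a central torus.

Section one collects three elementary facts about 2-step groups. In section
two we define the displacement and carry out the reduction. Section three
contains the differential inequality and the proof of Theorem 1.

\heading 1. Preliminaries \endheading

\definition{1.1 Notation}
Let $N$ be a simply-connected 2-step nilpotent Lie group with a left-invariant
metric, given by an inner product $\la\,,\ra$ on its Lie algebra $\Cal N$. The
map $\exp:\Cal N\rightarrow N$ is a diffeomorphism, and
$\exp(x)\exp(y)=\exp(x+y+\frac12[x,y])$. Put $\Cal Z=[\Cal N,\Cal N]$ and
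$\Cal V=\Cal Z^{\perp}$. For $z\in\Cal Z$, let $J(z)$ be the skew symmetric
operator on $\Cal V$ determined by
$$
\la J(z)v,y\ra=\la z,[v,y]\ra \qquad (v\in\Cal V,\ y\in\Cal N).
$$
We write $S(\Cal N)$ and $S(\Cal V)$ for the unit spheres of $\Cal N$ and
$\Cal V$.

Tangent vectors to $N$ are identified with elements of $\Cal N$ by left
translation. Thus the {\it velocity} of a curve in $N$ is a curve in $\Cal N$,
and
$$
S(N)=N\times S(\Cal N),\qquad
S(\Gamma\backslash N)=\Gamma\backslash N\times S(\Cal N).
$$
An isomorphism of Lie groups and its differential are denoted by the same
letter.
\enddefinition

\proclaim{1.2 Lemma} \rom{(See \cite{E}.)}
Let $u(t)=v(t)+z(t)$ be the velocity of a geodesic in $N$, where
$v(t)\in\Cal V$ and $z(t)\in\Cal Z$. Then
$$
\la u',y\ra=\la z,[u,y]\ra\qquad\text{for all } y\in\Cal N. \tag 1.2.1
$$
Equivalently, $z$ is constant and $v(t)=e^{tJ(z)}v(0)$.
\endproclaim

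\demo{Proof}
For left-invariant fields, the Koszul formula gives
$\la\nabla_xx,y\ra=-\la x,[x,y]\ra$. So the geodesic equation
$u'+\nabla_uu=0$ is (1.2.1). Taking $y\in\Cal Z$ gives $z'=0$, and taking
$y\in\Cal V$ gives $v'=J(z)v$. \qed
\enddemo

\proclaim{1.3 Lemma}
Let $\Gamma$ be a uniform discrete subgroup of $N$, and let $dm$ be the
probability measure on $\Gamma\backslash N$ induced by Haar measure. For a
continuous function $f$ on $S(\Gamma\backslash N)$, put
$\bar f(u)=\int f(m,u)\,dm$. Then $\bar f$ is continuous on $S(\Cal N)$, and
for $v+z\in S(\Cal N)$ with $v\in\Cal V$, $z\in\Cal Z$,
$$
\int_{\Gamma\backslash N} f(G^t(m,v+z))\,dm=\bar f(e^{tJ(z)}v+z).
$$
\endproclaim

\demo{Proof}
The function $f$ is uniformly continuous, so $\bar f$ is continuous. Let
$\sigma$ be the geodesic of $N$ starting at the identity with velocity $v+z$.
By left invariance and Lemma 1.2,
$G^t(m,v+z)=(m\sigma(t),\,e^{tJ(z)}v+z)$. Right translation by $\sigma(t)$
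preserves $dm$, since $N$ is unimodular. \qed
\enddemo

\proclaim{1.4 Lemma}
Let $\alpha$ and $\beta$ be smooth curves in $N$ with velocities $a$ and $b$,
and write $\beta(t)=\alpha(t)\exp(w(t))$. Then
$$
w'=b-a-\tfrac12[a+b,w].
$$
\endproclaim

\demo{Proof}
By the multiplication rule in 1.1, the curve $\exp(w)$ has velocity
$w'+\frac12[w',w]$. Since $\Ad(\exp(-w))a=a+[a,w]$, it follows that
$$
b=a+[a,w]+w'+\tfrac12[w',w].
$$
In particular $w'-(b-a)$ is central, so we may replace $[w',w]$ by $[b-a,w]$.
\qed
\enddemo

\heading 2. The Displacement of a Conjugacy \endheading

For the rest of the paper, $(\Gamma\backslash N,g)$ is a compact 2-step
nilmanifold, $(\Gamma^*\backslash N^*,g^*)$ is a compact nilmanifold of any
step, and
$F:S(\Gamma\backslash N)\rightarrow S(\Gamma^*\backslash N^*)$ is a
$C^0$-geodesic conjugacy. A star marks objects belonging to $N^*$.

\definition{2.1 Notation and Remarks}
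(a) The two unit tangent bundles are homeomorphic, so $\dim N^*=\dim N$. This
dimension is at least three because $N$ is not abelian. Hence $S(N)$ and
$S(N^*)$ are simply connected. They are the universal covers of
$S(\Gamma\backslash N)$ and $S(\Gamma^*\backslash N^*)$, with deck groups
$\Gamma$ and $\Gamma^*$ acting on the first factors. So $F$ lifts to a
homeomorphism $\tilde F:S(N)\rightarrow S(N^*)$, and there is an isomorphism
$\Phi:\Gamma\rightarrow\Gamma^*$ with
$$
\tilde F(\gamma n,u)=\Phi(\gamma)\tilde F(n,u)\qquad(\gamma\in\Gamma).
\tag 2.1.1
$$
By uniqueness of path lifting, $\tilde F\circ G^t=G^t\circ\tilde F$.

(b) Malcev's theorem (\cite{R}, Theorem 2.11 and its corollaries) states that
an isomorphism between uniform discrete subgroups of simply-connected
nilpotent Lie groups extends uniquely to an isomorphism of the Lie groups. We
use it to extend $\Phi$ to an isomorphism $\Phi:N\rightarrow N^*$. In
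particular $N^*$ is 2-step, and $\Phi(\Cal Z)=\Cal Z^*$.

(c) Define the {\it displacement} $w:S(N)\rightarrow\Cal N^*$ by writing the
foot point of $\tilde F(n,u)$ as
$$
\Phi(n)\exp(w(n,u)).
$$
By (2.1.1), $w(\gamma n,u)=w(n,u)$. Thus $w$ is a continuous function on the
compact space $S(\Gamma\backslash N)$, and so it is bounded.
\enddefinition

\definition{2.2 Notation}
Let $(\sigma(t),u(t))$ be an orbit of the geodesic flow in $S(N)$. Its image
$(\sigma^*(t),u^*(t))$ under $\tilde F$ is an orbit in $S(N^*)$. We decompose
$u=v+z$ and $u^*=v^*+z^*$ as in Lemma 1.2, and put $w(t)=w(\sigma(t),u(t))$.
Then $\sigma^*=\Phi(\sigma)\exp(w)$. Since geodesics are smooth, $w(t)$ is
smooth in $t$, although $F$ is only continuous. The curve $\Phi(\sigma)$ has
velocity $\Phi u$, so Lemma 1.4 gives
$$
w'=u^*-\Phi u-\tfrac12[\Phi u+u^*,w]. \tag 2.2.1
$$
\enddefinition

\proclaim{2.3 Proposition}
For $v\in\Cal V$, let $Av$ be the $\Cal V^*$-component of $\Phi v$. Then
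$A:\Cal V\rightarrow\Cal V^*$ and
$\Phi|_{\Cal Z}:\Cal Z\rightarrow\Cal Z^*$ are bijective linear isometries.
\endproclaim

\demo{Proof}
Consider an orbit whose initial velocity is a unit vector $v\in\Cal V$. Then
$u(t)\equiv v$ by Lemma 1.2. As $Av$ is orthogonal to $\Cal Z^*$, (2.2.1)
gives
$$
\frac{d}{dt}\la Av,w\ra=\la Av,u^*\ra-|Av|^2\le |Av|\,(1-|Av|).
$$
The function $\la Av,w\ra$ is bounded on $\Bbb R$, so $|Av|\le1$.

Next consider an orbit whose initial velocity is a unit vector $z\in\Cal Z$.
Then $u(t)\equiv z$, and (2.2.1) reads $w'=u^*-\Phi z-\frac12[u^*,w]$. By
Lemma 1.2 in $N^*$, the vector $z^*$ is constant and
$\la (v^*)',w\ra=\la z^*,[u^*,w]\ra$. The bracket terms therefore cancel in
the following derivative:
$$
\align
\frac{d}{dt}\la v^*+2z^*,w\ra&=|v^*|^2+2|z^*|^2-2\la z^*,\Phi z\ra\\
&=1-|\Phi z|^2+|z^*-\Phi z|^2\ \ge\ 1-|\Phi z|^2.
\endalign
$$
The function $\la v^*+2z^*,w\ra$ is bounded on $\Bbb R$, so $|\Phi z|\ge1$.

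Finally, $A$ is the isomorphism
$\Cal N/\Cal Z\rightarrow\Cal N^*/\Cal Z^*$ induced by $\Phi$. Hence replacing
$\tilde F$ by $\tilde F^{-1}$ replaces both $A$ and $\Phi|_{\Cal Z}$ by their
inverses, and this gives the opposite inequalities. \qed
\enddemo

\definition{2.4 Notation and Remarks}
Let $\Psi:\Cal N\rightarrow\Cal N^*$ be the linear isometry equal to $A$ on
$\Cal V$ and to $\Phi$ on $\Cal Z$. Since $\Phi-\Psi$ has central values,
$$
[\Psi x,\Psi y]=[\Phi x,\Phi y]=\Phi[x,y]=\Psi[x,y].
$$
So $\Psi$ defines a group isomorphism $(N,g)\rightarrow(N^*,g^*)$ which is an
isometry. We use it to identify $(N^*,g^*)$ with $(N,g)$. Then
$\Gamma^*=\Phi(\Gamma)\subset N$, and on $\Cal N$ we have
$$
\Phi=\Id+\phi,\qquad\text{where}\quad
\phi(\Cal V)\subseteq\Cal Z\quad\text{and}\quad\phi(\Cal Z)=0.
$$
\enddefinition

\heading 3. Geodesic Rigidity \endheading

We keep the identification made in 2.4. Our aim is to show that $\phi=\ad(\xi)$
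for some $\xi\in\Cal V$. We will find $\xi$ from the continuous function
$$
f(m,u)=\la u,w(m,u)\ra
$$
on $S(\Gamma\backslash N)$ and its average $\bar f$, defined in Lemma 1.3.

For a variation through unit speed geodesics, the inner product of the
variation field with the velocity is constant along the geodesic. The next
proposition is an analogue of this classical fact for the finite displacement
$w$.

\proclaim{3.1 Proposition}
There is a constant $C$ such that along every orbit, in the notation of
\rom{2.2},
$$
\frac{d}{dt}\la u,w\ra+\la z,\phi(v)\ra\le C|z|^2.
$$
\endproclaim

\demo{Proof}
Put $\delta=u^*-u$. Since $\Phi u=u+\phi(v)$ and $\phi(v)$ is central, (2.2.1)
becomes
$$
w'=\delta-\phi(v)-[u,w]-\tfrac12[\delta,w].
$$
We have $\la u',w\ra=\la z,[u,w]\ra$ by (1.2.1), and
$\la u,\delta\ra=-\frac12|\delta|^2$ because $|u|=|u^*|=1$. Therefore
$$
\frac{d}{dt}\la u,w\ra+\la z,\phi(v)\ra
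=-\tfrac12|\delta|^2-\tfrac12\la z,[\delta,w]\ra.
$$
As $w$ is bounded on $S(N)$, there is a constant $c$, independent of the
orbit, with $|[x,w]|\le 2c|x|$ for all $x\in\Cal N$. The right side is then at
most $-\frac12|\delta|^2+c|z||\delta|\le\frac12c^2|z|^2$. \qed
\enddemo

\proclaim{3.2 Proposition}
For all $v\in S(\Cal V)$, $z\in\Cal Z$ and $\tau>0$,
$$
\bar f(e^{\tau J(z)}v)-\bar f(v)
+\int_0^\tau\la z,\phi(e^{sJ(z)}v)\ra\,ds=0. \tag 3.2.1
$$
\endproclaim

\demo{Proof}
For small $\epsilon>0$, put $r=(1-\epsilon^2|z|^2)^{1/2}$, so that
$rv+\epsilon z$ is a unit vector. At time $t$, the orbit starting at
$(m,rv+\epsilon z)$ has velocity $re^{\epsilon tJ(z)}v+\epsilon z$. Integrate
the inequality of Proposition 3.1 along this orbit for
$0\le t\le\tau/\epsilon$, substitute $s=\epsilon t$, and average over $m$. By
Lemma 1.3, the result is
$$
\bar f(re^{\tau J(z)}v+\epsilon z)-\bar f(rv+\epsilon z)
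+r\int_0^\tau\la z,\phi(e^{sJ(z)}v)\ra\,ds\le C\tau\epsilon|z|^2.
$$
Let $\epsilon\rightarrow0$. Since $\bar f$ is continuous, the left side of
(3.2.1) is at most zero, for all $v$ and $z$. But that expression changes sign
when $(v,z)$ is replaced by $(e^{\tau J(z)}v,-z)$. Hence it vanishes. \qed
\enddemo

\demo{Proof \rom{of Theorem 1}}
Give $S(\Cal V)$ its rotation-invariant measure, and let $P$ be the orthogonal
projection of $L^2(S(\Cal V))$ onto the subspace of linear functions.
Composition with an orthogonal transformation of $\Cal V$ is a unitary
operator which maps this subspace onto itself, and so it commutes with $P$.
Define $\xi\in\Cal V$ by $P(\bar f|_{S(\Cal V)})=\la\xi,\cdot\,\ra$.

Fix $z$ and $\tau$, and apply $P$ to (3.2.1), viewed as an identity between
functions of $v$. The integral is linear in $v$, so $P$ leaves it unchanged.
We obtain
$$
\la\xi,e^{\tau J(z)}v\ra-\la\xi,v\ra
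+\int_0^\tau\la z,\phi(e^{sJ(z)}v)\ra\,ds=0.
$$
Dividing by $\tau$ and letting $\tau\rightarrow0$ gives
$$
\la z,\phi(v)\ra=-\la\xi,J(z)v\ra=\la z,[\xi,v]\ra
$$
for all $z\in\Cal Z$ and $v\in S(\Cal V)$. Thus $\phi=\ad(\xi)$ on $\Cal V$,
and both maps vanish on $\Cal Z$.

It follows that $\Phi=\Id+\ad(\xi)=\Ad(a)$, where $a=\exp(\xi)$. Hence
$\Gamma^*=a\Gamma a^{-1}$. Left translation by $a$ is an isometry of $(N,g)$,
and it descends to the isometry $\Gamma n\mapsto\Gamma^*an$ from
$(\Gamma\backslash N,g)$ onto $(\Gamma^*\backslash N,g)$. \qed
\enddemo

\Refs
\widestnumber\key{GMS}

\ref\key C \by C. Croke
\paper Rigidity for surfaces of non-positive curvature
\jour Comment. Math. Helv. \vol 65 \yr 1990 \pages 150--169 \endref

\ref\key E \by P. Eberlein
\paper Geometry of \rom{2}-step nilpotent groups with a left invariant metric
\jour Ann. Sci. \'Ecole Norm. Sup. (4) \vol 27 \yr 1994 \pages 611--660
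\endref

\ref\key F1 \by H.-R. Fana\"{\i}
\paper Rigidit\'e du flot g\'eod\'esique de certaines nilvari\'et\'es de rang
deux
\jour S\'emin. Th\'eor. Spectr. G\'eom. (Grenoble) \vol 15 \yr 1996--1997
\pages 25--36 \endref

\ref\key F2 \bysame
\paper Conjugaison g\'eod\'esique des nilvari\'et\'es de rang deux
\jour J. Lie Theory \vol 10 \yr 2000 \pages 147--155 \endref

\ref\key GM \by C. Gordon and Y. Mao
\paper Geodesic conjugacy in two-step nilmanifolds
\paperinfo arXiv:math/9503220 \yr 1995 \endref

\ref\key GMS \by C. Gordon, Y. Mao and D. Schueth
\paper Symplectic rigidity of geodesic flows on two-step nilmanifolds
\jour Ann. Sci. \'Ecole Norm. Sup. (4) \vol 30 \yr 1997 \pages 417--427
\endref

\ref\key GW \by C. Gordon and E. Wilson
\paper Isospectral deformations of compact solvmanifolds
\jour J. Differential Geom. \vol 19 \yr 1984 \pages 241--256 \endref

\ref\key O \by J.-P. Otal
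\paper Le spectre marqu\'e des longueurs des surfaces \`a courbure n\'egative
\jour Ann. of Math. (2) \vol 131 \yr 1990 \pages 151--162 \endref

\ref\key R \by M. S. Raghunathan
\book Discrete subgroups of Lie groups
\publ Springer-Verlag \yr 1972 \endref

\endRefs
\enddocument
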